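# Scale Dependence of the Leading Power Correction to $F_2$ at Large $x_B$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twist-four correction to $F_2$ that is enhanced by $1/(1-x_B)$ is usually modelled as a constant times the derivative of the quark distribution. We derive its leading-logarithmic evolution, assuming only threshold power counting. The twist-two anomalous dimension factors out. For any number of colors and flavors, the remaining evolution closes on one chromomagnetic operator and on functions of a single cross ratio. The operator that replaces the constant is not multiplicatively renormalizable, and we give the two-gluon part of its first logarithm in closed form. In the multicolor limit we bound the evolved gluonic coefficient functions at all scales and show that no finite set of constants is closed under evolution.

## I. Introduction

Parton distributions at large momentum fraction are determined mainly by deeply inelastic scattering at moderate $Q^2$, where power corrections must be fitted together with them [1]. The two contributions are separated by their $Q^2$ dependence. It is therefore important to know how the power corrections evolve.

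The tree-level $1/Q^2$ terms have long been known [2,3]. Guo and Qiu [4] replaced the squared transverse covariant derivative in these terms by a constant and found, at large $x_B$,

$$F_2\big|_{1/Q^2}\approx-\frac{\langle D_T^2\rangle}{Q^2}\,x_B^2\,\frac{d}{dx_B}\sum_f e_f^2\,q_f(x_B,Q^2).\tag{1}$$

Gardi, Korchemsky, Ross and Tafat [5] showed that the dominant twist-four configurations contain one hard quark and additional soft partons. They conjectured that these are proportional to the twist-two distribution, and anticipated a closed set of evolution equations at large moment $N$. Gardi and Roberts [6] stressed that the conjecture requires the twist-four and twist-two anomalous dimensions to coincide at large $N$, and that this had not been checked.

The general one-loop twist-four kernels are available [7,8], and the lowest moment has been studied [9]. The multicolor simplification found at twist three [10] does not extend to the twist-four quark distributions [11]. Two results come closest to ours. Braun and Manashov found three-particle twist-four operators with the twist-two anomalous dimension, leaving aside four-particle operators [12]. Belitsky diagonalized the kernel for one field strength between light-like Wilson lines, also without transitions that add a field [13]. Effective-theory studies of the endpoint have identified subleading distributions [14] and treated corrections in $1-x_B$ [15]. To our knowledge, the evolution of the complete $N/Q^2$ term has not been obtained.

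In this paper we show that at large $N$, with leading-logarithmic accuracy,

$$\int_0^1dx_B\,x_B^{N-2}F_2\simeq q_N(Q^2)\left[1-\frac{N}{Q^2}\,\kappa_N(Q^2)\right],\qquad
\kappa_N(Q^2)=\frac{\langle e^{-t\mathcal H}\mathcal K\rangle_N(\mu^2)}{q_N(\mu^2)}.\tag{2}$$

Here $q_N$ is the moment of $\sum_fe_f^2q_f$, $t=\beta_0^{-1}\ln[\alpha_s(\mu^2)/\alpha_s(Q^2)]$, and $\beta_0=(11N_c-2n_f)/3$. The operator $\mathcal K$ is given in Eq. (10). The kernel $\mathcal H$, given in Eqs. (14)–(17) and (20), is independent of $N$ and acts on functions of one variable.

Equation (1) corresponds to a constant $\kappa_N=-\langle D_T^2\rangle$. We confirm that the $\ln N$ term of the anomalous dimension equals that of twist two, as Refs. [5,6] require. The finite terms differ, however: $\mathcal H\mathcal K$ is neither zero nor proportional to $\mathcal K$.

Section II puts the known tree-level result in the form we need and states the power counting. Section III derives the evolution equation. Section IV gives its explicit consequences and our conclusions.

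## II. The twist-four term at leading order in $\alpha_s$

Let $n^2=\bar n^2=0$, $n\cdot\bar n=1$ and $p=\nu\bar n$. We omit target-mass corrections and the antiquark terms, which follow by charge conjugation. We write $\Phi(u)$ for $\Phi(un)$ and $\bar u=1-u$. Positions are integrated over $[0,1]$, and straight gauge links are implied. With $D=\partial-iA$ and $[D_\mu,D_\nu]=-iG_{\mu\nu}$, define

$$G_i=n^\mu G_{\mu i},\quad B=G_{12},\quad E=n^\mu\bar n^\nu G_{\mu\nu},\quad \pi_i=iD_i,\quad \sigma=i\gamma^1\gamma^2,\quad J=g^2t^a\sum_f\bar\psi_f\slashed n t^a\psi_f .$$

Repeated lower indices $i=1,2$ are summed. For a spin-averaged forward matrix element $\langle\mathcal O\rangle$, set

$$\mathcal O(x)=\int\frac{d\nu}{2\pi}e^{ix\nu}\frac{\langle\mathcal O\rangle}{2\nu},\qquad
\langle\mathcal O\rangle_N=\int dx\,e^{-N(1-x)}\mathcal O(x)=e^{-N}\frac{\langle\mathcal O\rangle}{2\nu}\bigg|_{\nu=iN}.\tag{3}$$

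The operator $\bar\psi(0)\slashed n\psi(1)$ gives $q(x)$. At large $N$ the Laplace transform agrees with the Mellin moment.

### A. The handbag diagram

The photon momentum is $\omega n-x_Bp$, with $2\omega x_B\nu=Q^2$. After averaging over transverse photons, the discontinuity through order $1/\omega$ comes from the part $\slashed n\,[2in\cdot D-(\pi^2-\sigma B)/\omega]^{-1}$ of the quark propagator. Its expansion inserts $(i/2\omega)\int du\,(\pi^2-\sigma B)$ along the link. The photon vertices anticommute with $\sigma$, so that [2]

$$2F_1\big|_{1/Q^2}=\frac{x_B}{Q^2}\frac{d}{dx_B}\sum_fe_f^2O_f(x_B),\qquad
O=\bar\psi(0)\slashed n\int du\,[\pi^2(u)+\sigma B(u)]\,\psi(1).\tag{4}$$

Equation (1) results from dropping $\sigma B$ and replacing $\pi^2$ by a constant. We instead eliminate $\pi^2$ exactly, with identities of the type developed in Ref. [3].

In the gauge $n\cdot A=0$ we have $\partial_u\pi_i=G_i$. The expression $\pi^2(u)+\pi^2(v)-2\pi_i(u)\pi_i(v)$ vanishes at $v=u$, and its $v$ derivative is $2\int_u^vdw\,G_i(w)G_i(v)-iD_iG_i(v)$. Integration gives

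$$\int du\,\pi^2=2\int_{u<v}\pi_i(u)\pi_i(v)+2\int_{u<v}u\bar v\,G_i(u)G_i(v)-i\int du\,u\bar u\,D_iG_i .\tag{5}$$

The field equation $D_iG_i=\partial_uE-J$ turns the last term into $i\int du\,[u\bar uJ+(1-2u)E]$.

For the first term, use Lorentz invariance to write

$$V^\mu(z)=\langle\bar\psi(0)\gamma^\mu e^{z\cdot D}\psi(0)\rangle=2p^\mu a(p\cdot z,z^2)+2z^\mu c(p\cdot z,z^2).$$

Expanding the exponential about $z=n$ identifies the matrix element of that term as

$$-\partial_{z_T}^2(n\cdot V)=8\nu\frac{\partial a}{\partial z^2}=2\,\partial\cdot V-2(4+\nu\partial_\nu)\,\bar n\cdot V.\tag{6}$$

Let $X(u)=\langle\bar\psi(0)[\slashed nE(u)+\gamma^iG_i(u)]\psi(1)\rangle$. The Dirac equation at the right end gives $\partial\cdot V=i\int du\,uX$. At the left end, with translation invariance, it gives $\partial\cdot V=-i\int du\,\bar uX$. Hence $2\,\partial\cdot V=i\int du\,(2u-1)X$, and $E$ cancels:

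$$\langle O\rangle=\Big\langle\bar\psi(0)\slashed n\Big[\sigma\!\int\! du\,B+2\!\int_{u<v}\!u\bar v\,G_i(u)G_i(v)+i\!\int\! du\,u\bar uJ\Big]\psi(1)\Big\rangle+R,\tag{7}$$

$$R=i\int du\,(2u-1)\langle\bar\psi(0)\gamma^iG_i(u)\psi(1)\rangle-2(4+\nu\partial_\nu)\langle\bar\psi(0)\slashed{\bar n}\psi(1)\rangle .\tag{8}$$

### B. Power counting

The momentum fraction flowing between neighboring fields of a light-ray operator cannot exceed one [16]. At $\nu=iN$ with $N$ large, all these fractions are forced to $1-O(1/N)$. Thus the end fields carry the hadron momentum and the interior fields are soft. Moving an end field inward by a distance $d$ costs $e^{-Nd}$.

Our one nonperturbative assumption is that the correlators have their canonical sizes in this region, up to logarithms, at the scales considered:

- Interior fields bring no power of $N$, and the integrals over their positions converge.
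- A minus component of an end quark costs $1/N$.
- Replacing an end quark by $G_i$ gains at most $N^{1/2}$, as it does when gluons do not dominate quarks at large $x$.

No dependence on the positions is prescribed. The counting excludes targets with an anomalously large $F_L$, as expected for the pion [17].

With this counting, $R$ and the twist-four part of $F_L$ are suppressed by $1/N$, since they contain minus components.

One four-quark diagram is of leading order, as in inclusive $B$ decays [18]. In it the struck quark turns into a gluon and back by exchanging two soft quarks with the target. In the gauge $p\cdot A=0$ for this gluon, the other four-quark diagrams lose at least one nearly on-shell propagator, and hence a factor $N$.

Along the ray, the quark and gluon propagators are step functions times $\slashed n/2$ and $\delta_{jk}/2\omega$. The diagram therefore replaces $\slashed n$ in the handbag by

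$$-\frac{g^2}{4\omega}\sum_j\int_{u<v}\slashed n\gamma^jt^a\psi(u)\,\bar\psi(v)t^a\gamma^j\slashed n .$$

We average over photons using $\gamma^i\slashed n\gamma^j=\slashed n(\delta^{ij}+i\epsilon^{ij}\sigma)$ and remove the factor $i/2\omega$, as in Eq. (4). With $\Gamma_+=1$ and $\Gamma_-=\sigma$, this gives

$$\mathcal A=\frac{ig^2}{2}\sum_{f,f',\pm}e_fe_{f'}\int_{u<v}[\bar\psi_f(0)\slashed n\Gamma_\pm t^a\psi_f(u)]\,[\bar\psi_{f'}(v)\slashed n\Gamma_\pm t^a\psi_{f'}(1)].\tag{9}$$

The leading power correction is thus $F_2|_{1/Q^2}\simeq(x_B^2/Q^2)\,d\mathcal K(x_B)/dx_B$, where

$$\mathcal K=\sum_fe_f^2\,\bar\psi_f(0)\slashed n\Big[\sigma\!\int\! du\,B+2\!\int_{u<v}\!u\bar v\,G_i(u)G_i(v)+i\!\int\! du\,u\bar uJ\Big]\psi_f(1)+\mathcal A\tag{10}$$

is renormalized at $\mu=Q$.

## III. Evolution of the leading power correction at large $x_B$

We write $\mu\,d\mathcal O/d\mu=-(\alpha_s/2\pi)H\mathcal O$. For twist two at large $N$, $H$ equals $\gamma_N=C_F(4\ln\tilde N-3)$, where $\tilde N=Ne^{\gamma_E}$. We now calculate $\mathcal H=H-\gamma_N$, dropping terms that vanish as $N\to\infty$.

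### A. Operators with two soft fields

All terms of Eq. (10) except the first contain two soft fields of equal conformal spin: $j=3/2$ for gluons and $j=1$ for quarks. Their weights have the form

$$w(u,v)=(\bar uv)^{2j-2}f(r),\qquad r=\frac{u\bar v}{\bar uv}\in(0,\infty).\tag{11}$$

Up to constants, $f$ is $r\theta(1-r)$ for the gluons, $\delta(\ln r)$ for $J$, and $\theta(1-r)$ for $\mathcal A$. These are the weights invariant under the conformal maps $u/\bar u\to\lambda u/\bar u$. We show that evolution preserves this form, with $f$ carrying color, flavor and helicity indices.

These operators are quasipartonic. They mix only among themselves, through a sum of two-particle kernels [7,8]. The kernel for the pair $(k,l)$ contains $-2T_k\cdot T_l\,\widehat H$, where $T_k$ are color generators and

$$\widehat H\Phi(u,v)=\int_0^1\frac{d\alpha}{\alpha}\Big[2\Phi(u,v)-\bar\alpha^{2j_k-1}\Phi(u+\alpha s,v)-\bar\alpha^{2j_l-1}\Phi(u,v-\alpha s)\Big],\quad s=v-u.\tag{12}$$

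Each quark field adds $-3C_F/2$ and an explicit $g^2$ adds $\beta_0$. The field $G_i$, which includes $g$, adds no constant.

**Pairs containing an end.** The remaining terms of these kernels integrate the position of the hard field with a bounded weight. By Sec. II B they are $O(N^{-1/2})$ or smaller.

In Eq. (12), moving the left end toward a field at $u$ gives $\int_0^1d\alpha\,(1-\bar\alpha e^{-N\alpha u})/\alpha\to\ln(\tilde Nu)$. Color conservation gives $-2T_L\cdot\sum_{k\ne L}T_k=2C_F$ for the left end $L$, and likewise for the right end $R$. The $\ln\tilde N$ terms and the constants of the two ends therefore sum to exactly $\gamma_N$.

What remains of the interaction of $L$ with a soft field at $u$ acts on the weight as

$$w(u)\ \to\ w(u)\ln u+\int_0^1\frac{d\alpha}{\alpha}\big[w(u)-\bar\alpha^{2j-2}w(u/\bar\alpha)\big],\tag{13}$$

with $w=0$ outside $[0,1]$. Define

$$S(z)=\int_0^1\frac{d\beta}{\beta}\,(1-\bar\beta^{\,z}).$$

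For operator arguments this means, for example, $S(r\partial_r)f=\int_0^1d\beta\,[f(r)-f(\bar\beta r)]/\beta$.

Insert Eq. (11) in Eq. (13) and substitute $\alpha=\beta\bar u$. The result is $\ln(u/\bar u)+S(2j-2-r\partial_r)$. For the field at $v$, the substitution $\alpha=\beta\bar v$ gives $\ln(v/\bar v)+S(r\partial_r)$. The interactions with $R$ follow from the reflection $u\leftrightarrow\bar v$.

The two ends have equal Casimirs, and so do the two soft fields. Color conservation then implies

$$c_1\equiv-2T_L\cdot T_1=-2T_R\cdot T_2,\qquad c_2\equiv-2T_L\cdot T_2=-2T_R\cdot T_1 .$$

Because of these equalities, the logarithms of positions combine into $\ln r$:

$$\mathcal H_{\rm ends}=c_1\big[\ln r+2S(2j-2-r\partial_r)\big]+c_2\big[-\ln r+2S(r\partial_r)\big].\tag{14}$$

As a check, the same steps for a single gluon with weight $u$ give $\mathcal H=N_c[S(0)+S(1)]=N_c$. This is the large-$N$ limit of the known twist-three result [10].

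**The soft pair.** Let $\mathsf S_+^{ij}=\delta^{ij}$ and $\mathsf S_-^{ij}=-i\epsilon^{ij}$, and define

$$\mathcal G^{ab}_\pm=G_i^a(u)\mathsf S^{ij}_\pm G_j^b(v),\qquad \mathcal J_\pm[M](u,v)=g^2\bar\psi_f(u)\slashed n\Gamma_\pm M\psi_{f'}(v).$$

Let $\mathsf H_1,\mathsf H_2,\mathsf H_3$ integrate $\Phi(u+\alpha s,v-\beta s)$ over $\alpha,\beta>0$, $\alpha+\beta<1$, with weights $1$, $1-\alpha-\beta$ and $\alpha\beta$, respectively. Set $\Pi\Phi=6\int_0^1d\alpha\,\alpha\bar\alpha\,\Phi(u+\alpha s,u+\alpha s)$, $c_{12}=-2T_1\cdot T_2$, $\delta_+=1$ and $\delta_-=0$. In this notation the kernels of Refs. [7,8], including the constants, are

$$\begin{aligned}\mathcal H_{12}\mathcal G_\pm^{ab}={}&c_{12}(\widehat H-4\mathsf H_2-12\delta_\pm\mathsf H_3)\mathcal G_\pm^{ab}\\
&-\frac is(1\pm2\mathsf H_1)(1-\Pi)\sum_{f=f'}\big\{\mathcal J_\pm[t^at^b](u,v)\mp\mathcal J_\pm[t^bt^a](v,u)\big\},\end{aligned}\tag{15}$$

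$$\begin{aligned}\mathcal H_{12}\mathcal J_\pm[M]={}&\big[c_{12}(\widehat H-\mathsf H_1)+\beta_0-3C_F\big]\mathcal J_\pm[M]\\
&+\delta_{ff'}\Big\{4is(\mathsf H_2+4\delta_\pm\mathsf H_3)\,{\rm Tr}(Mt^bt^a)\mathcal G_\pm^{ab}+\tfrac43\delta_\pm{\rm Tr}(Mt^a)\,\Pi\sum_{\rm flavors}\mathcal J_+[t^a]\Big\}.\end{aligned}\tag{16}$$

Their color-singlet moments are the usual DGLAP anomalous dimensions, shifted by the factor $g^2$. The kernels commute with conformal maps, so they too preserve Eq. (11). The terms with $\Pi$ or $1/s$ produce distributions at $r=1$.

To make their action explicit, write the weight for $u<v$ as $s^{2j-2}\phi(\eta)$, and put

$$\eta=\frac{u\bar v}{v-u}=\frac r{1-r},\qquad \ell=\ln(1+\eta),\qquad C=\partial_\eta\,\eta(1+\eta)\,\partial_\eta .$$

The region $u>v$ follows by relabeling. On $\phi$ the kernels act as

$$\widehat H\to2S(\eta\partial_\eta)-\ln r,\qquad \mathsf H_1,\mathsf H_2\to C^{-1},\qquad \mathsf H_3\to C^{-1}(C-2)^{-1},\tag{17}$$

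where each inverse selects the solution that vanishes at $\eta=0$.

The first rule follows as Eq. (14) did, with $\alpha=\beta u/v$ and its mirror image. For the others, the transposed kernels integrate $\phi$ over $u'<u$, $v'>v$ with weights $1/s'^2$, $s/s'^2$ and $(u-u')(v'-v)/s'^3$. These integrals are inverted by $-s^2\partial_u\partial_v=C$ and $s^3\partial_u^2\partial_v^2\,s=C(C-2)$.

### B. The chromomagnetic operator

The term $\int dy\,B(y)$ is not quasipartonic, and it can generate an extra field. We calculate its divergence in background Feynman gauge.

The quantum gluon $a_\mu$ has kinetic operator $D^2g_{\mu\nu}-2iG_{\mu\nu}$. In the light-cone expansion of its propagator [3], the off-diagonal logarithm comes from one insertion of $-2iG_{\mu\nu}$, with coefficient $(\alpha_s/4\pi)\ln\Lambda_{UV}^2$. In our normalization,

$$H\big[a^a_\mu(z)a^b_\nu(z')\big]=2i\int_0^1d\xi\,G^{ab}_{\mu\nu}(z_\xi)+g_{\mu\nu}(\cdots)+O\big((z-z')^2\big),\tag{18}$$

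where $z_\xi=z'+\xi(z-z')$. Adjoint matrices obey $t^aX^{ab}=[X,t^b]$. The Fierz identity then gives

$$t^at^bX^{ab}=-t^bt^aX^{ab}=\tfrac12N_cX,\qquad t^at^b(XY)^{ab}=\tfrac12(N_cXY+{\rm Tr}\,XY).$$

There are four classes of contractions.

**(i) $B$ is a spectator.** Exchange between the left end and the link at $w$ has weight $(1-e^{-Nw})\,dw/w$. Its color factor is $2C_F$ for $w<y$ and $2C_F-N_c$ for $w>y$. Adding the right end and subtracting twist two leaves $N_c\ln(y\bar y)\,B(y)$.

**(ii) $B$ is contracted with an end quark.** At leading power this quark is an eikonal line along $p$. Since $g_{j\mu}p^\mu=0$, the contraction of $\delta B=\epsilon^{ij}D_ia_j$ with $p\cdot a$ is at most logarithmic on the light cone. The integral along the eikonal line converges there, so this class has no divergence.

**(iii) $B$ is contracted with itself.** Applying Eq. (18) to $-i[a_1,a_2]$ gives $2N_cB(y)$.

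**(iv) $B$ is contracted with the link.** For $w>y$ the relevant term is $-it^at^b\int_y^1dw\,\delta B^a(y)\,n\cdot a^b(w)$. We apply $\epsilon^{ij}D_i$ to Eq. (18).

On the field strength, the Bianchi identity $\epsilon^{ij}D_iG_j=n\cdot D\,B$ gives $\partial_y\bar B(y,w)$, where $\bar B$ is the average of $B$ over $[y,w]$. On the links, the derivative inserts $i\int_y^wdu\,G_i(u)(w-u)/(w-y)$. The two orderings of the gluons enter with opposite signs, which leaves the factor $(w-u)-(w-v)=v-u$.

Soft quarks add $ig^4\bar\psi\gamma_j\slashed k\slashed n\,t^at^b\psi/(k^2)^3$ to the propagator, together with the reversed quark line. After differentiation this term diverges logarithmically. We use $\epsilon^{ij}\gamma_j\gamma_i=2i\sigma$, and the Feynman parameters produce $\mathsf H_1$. Defining

$$\mathcal Q^{ab}(u,v)=\sum_{f=f'}\big\{\mathcal J_-[t^at^b](u,v)+\mathcal J_-[t^bt^a](v,u)\big\},$$

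we obtain

$$H\big[\delta B^a(y)\,n\cdot a^b(w)\big]=-2i\,\partial_y\bar B^{ab}+\frac{2i}{(w-y)^2}\int_{y<u<v<w}\!\!(v-u)\big(G(u)\mathsf S_-G(v)\big)^{ab}+\mathsf H_1\mathcal Q^{ab}(y,w).\tag{19}$$

Now multiply by $-it^at^b$ and integrate over $y<w$. The first term gives $-N_c\int du\,(1+\ln u)B(u)$. The other two involve

$$\int_0^udy\int_v^1\frac{dw}{(w-y)^2}=\ln\frac{\bar uv}{v-u}=\ell .$$

The segment $w<y$ gives the same two-field terms, and the linear term with $\ln u\to\ln\bar u$.

The terms linear in $B$ from (i), (iii) and (iv) cancel:

$$N_c\big[\ln(u\bar u)+2-(1+\ln u)-(1+\ln\bar u)\big]=0 .$$

This zero agrees with the spectrum of Ref. [13] at zero momentum; compare also Ref. [12]. With the notation

$$[\phi]_\pm=\int_{u<v}(v-u)\,\phi(\eta)\,G_i(u)\mathsf S_\pm^{ij}G_j(v),$$

the remaining terms are, between the end quarks,

$$\mathcal H\int du\,B=2N_c[\ell]_-+2\,{\rm Tr}[\ell]_--2i\,t^at^b\int_{u<v}\ell\;\mathcal Q^{ab}(u,v).\tag{20}$$

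These weights again have the form (11). Hence $\int du\,B$ and the operators (11) form a closed system, and on the latter $\mathcal H=\mathcal H_{\rm ends}+\mathcal H_{12}$. The coefficient of $\int du\,B$ in $e^{-t\mathcal H}\mathcal K$ is independent of $t$. Integrating the renormalization-group equation and using $q_N(Q^2)=e^{-t\gamma_N}q_N(\mu^2)$ gives Eq. (2).

## IV. Explicit results and conclusions

### A. The first logarithm

We evaluate the two-gluon part of $\mathcal H\mathcal K$. The following formulas can be checked by differentiation:

$$C^{-1}1=\ell,\qquad (C-2)^{-1}1=\eta,\qquad C^{-1}\eta=\tfrac12(\eta-\ell),\qquad (C-2)^{-1}\eta=\tfrac16\big[(1+2\eta)\ell-\eta\big].$$

On an ordered color product $XY$, the factors $c_1$, $c_2$ and $c_{12}$ give $N_cXY$, $-{\rm Tr}\,XY$ and $N_cXY+{\rm Tr}\,XY$. For $\phi=\eta$, Eqs. (14), (15) and (17) give the respective weights

$$\eta(\ln r+2\ell),\qquad U,\qquad U,\qquad\text{where }\ U=4\eta-\eta\ln r-2(1+\eta)\ell .$$

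The $c_2$ term includes a piece $f=2+2r\ln(1-1/r)$ at $r>1$, which we folded back using the symmetry of the trace. The traces cancel, so

$$\mathcal H[\eta]_+\big|_{GG}=N_c\,[4\eta-2\ell]_+.\tag{21}$$

The current $J$ produces no gluons at this order, because of the factor $s$ in Eq. (16). For $\mathcal A$, a Fierz rearrangement turns the $f=f'$ terms into the insertion $-\frac i2\sum_\pm\Gamma_\pm\int_{u<v}t^a\mathcal M_\pm t^a$, where $(\mathcal M_\pm)_{\beta\gamma}=g^2\bar\psi_\gamma(v)\slashed n\Gamma_\pm\psi_\beta(u)$. Equations (16) and (17) then give

$$\mathcal H\mathcal A\big|_{GG}\ \to\ -2\,t^a\big([2\eta-\ell]_+-\sigma[\ell]_-\big)t^a.$$

Adding Eqs. (20) and (21) with their coefficients in $\mathcal K$, we find

$$\begin{aligned}\mathcal H\mathcal K\big|_{GG}=\sum_fe_f^2\,\bar\psi_f(0)\slashed n\Big\{&\Big(4N_c+\frac1{N_c}\Big)[2\eta-\ell]_+-{\rm Tr}[2\eta-\ell]_+\\
&+\sigma\Big(2N_c-\frac1{N_c}\Big)[\ell]_-+3\sigma\,{\rm Tr}[\ell]_-\Big\}\psi_f(1).\end{aligned}\tag{22}$$

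This is the two-gluon contribution to $d\kappa_N/d\ln Q^2=-(\alpha_s/4\pi)\langle\mathcal H\mathcal K\rangle_N/q_N$. It contains color and helicity structures that are absent from $\mathcal K$. Therefore $\mathcal K$ is not an eigenoperator, for any $N_c\ge3$ and any $n_f$.

### B. All orders in the multicolor limit

Take $N_c\to\infty$ at fixed $n_f$ and $\tau=N_ct$. Transitions from traces and quark pairs back to ordered gluon pairs are suppressed by $1/N_c$. The ordered two-gluon part of $e^{-t\mathcal H}\mathcal K$ can then be written as $2[\phi_+]_+-\sigma[\phi_-]_-$, where

$$\partial_\tau\phi_+=-h_+\phi_+,\quad \phi_+|_{\tau=0}=\eta;\qquad \partial_\tau\phi_-=-h_-\phi_-+2\ell,\quad\phi_-|_{\tau=0}=0.$$

For weights supported at $r<1$, rescaling $\beta$ by $1+\eta$ turns $S(1-r\partial_r)$ into $S(1-\eta\partial_\eta)+\ell$. Thus

$$h_\pm=2S(\eta\partial_\eta)+2S(1-\eta\partial_\eta)+2\ln(1+\eta)-\frac4C-\frac{12\,\delta_\pm}{C(C-2)}.\tag{23}$$

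**Bounds.** All off-diagonal elements of $-h_\pm$ are nonnegative, by the definitions of $S$, $\mathsf H_2$ and $\mathsf H_3$. Setting $\phi=\eta\chi$, we can therefore write

$$-\eta^{-1}h_\pm(\eta\chi)=\int k_\pm(\eta,d\eta')\,[\chi(\eta')-\chi(\eta)]-V_\pm\chi,\qquad k_\pm\ge0,$$

$$V_+=\frac{h_+\eta}{\eta}=4-\frac{2\ell}{\eta},\qquad V_-=\frac{h_-\eta}{\eta}=\frac{2(1+\eta)\ell}{\eta}.$$

The integral term generates a jump process in $\ln\eta$. The $S$ terms give a translation-invariant process of finite variation. The other terms give only downward jumps, at a rate that is bounded when $\eta$ is bounded above. The process therefore exists for all $\tau$.

By the Feynman–Kac formula, $\chi_+$ is the average of $\exp(-\int_0^\tau V_+)$ over its paths. Since $0<\ell<\eta$, we have $2<V_+<4$. For every $\eta$ and every $Q\ge\mu$, it follows that

$$\left[\frac{\alpha_s(Q^2)}{\alpha_s(\mu^2)}\right]^{12/11}\le\ \frac{\phi_+(\eta,\tau)}{\phi_+(\eta,0)}\ \le\left[\frac{\alpha_s(Q^2)}{\alpha_s(\mu^2)}\right]^{6/11}.\tag{24}$$

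When the coupling is halved, this coefficient function falls to between 0.46 and 0.69 of its initial value, in addition to the twist-two evolution.

Likewise, $\chi_-$ is the time integral of a positive evolution applied to the source $2\ell/\eta$. Because this source is at most $V_-$, the spin-dependent weight $\phi_-$ increases monotonically and obeys $0\le\phi_-\le\eta$.

**No finite closure.** As $\eta\to0$ we have $h_+\eta=2\eta+\eta^2+\cdots$. At order $\eta^2$, only $2S(1-\eta\partial_\eta)$ can raise the power of $L=\ln(1/\eta)$. Its integration region $\eta\ll\bar\beta\ll1$ sends $\eta^2L^m$ to $-2\eta^2L^{m+1}/(m+1)$. By induction, for $k\ge1$,

$$h_+^k\eta=2^k\eta+\eta^2\left[\frac{(-2L)^{k-1}}{(k-1)!}+\text{lower powers of }L\right]+o(\eta^2).\tag{25}$$

These functions are linearly independent. In the multicolor limit, therefore, no finite set of operators containing $\mathcal K$ is closed under evolution.

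**Range of validity.** For the four-quark color structure $[\bar\psi(0)\psi(u)][\bar\psi(v)\psi(1)]$ we have $c_1=N_c$, while $c_2$ and $c_{12}$ are subleading. Its kernel is $N_c[\ln r+2S(-r\partial_r)+13/6]$. Direct substitution shows that

$$r^a\ \to\ e^{-(13/6+2\gamma_E)\tau}\,\frac{\Gamma^2(1-a)}{\Gamma^2(1-a+\tau)}\;r^{a-\tau}.\tag{26}$$

The pole at $a=1$ makes the evolved weights behave as $r^{1-\tau}$ at small $r$, up to logarithms. For bounded correlators the position integrals converge when $\tau<2$, that is, when $\alpha_s(\mu^2)/\alpha_s(Q^2)<e^{22/3}$. This includes all scales of experimental interest.

### C. Conclusions

We have replaced the constant in Eq. (1) by the matrix element of $\mathcal K$ and derived its closed evolution at large $N$. The twist-two evolution factors out, which justifies that feature of Refs. [4–6]. A scale-independent coefficient does not follow from QCD evolution. It would require $\langle\mathcal H^k\mathcal K\rangle_N=0$ for all $k\ge1$, which in the multicolor limit is an infinite set of independent conditions on the target.

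These results rest on the power counting of Sec. II B, tree-level coefficient functions and one-loop anomalous dimensions. We have not calculated the Sudakov logarithms in the twist-four coefficient function. The matrix elements at the input scale remain nonperturbative, so the size of the effect in the nucleon must be determined from data or from a model.
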